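\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
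\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Chai's conjecture over arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every henselian discretely valued field, with no condition on the residue field, we determine the tori $T$ such that the base change conductor is additive in all extensions by $T$. The conductor is subadditive when $T$ has finite first cohomology over the completed strict henselization. Otherwise, the defect of additivity is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Fix a henselian discrete valuation ring $R$, with field of fractions $K$ and residue field $k$. We do not ask $k$ to be perfect. Every semi-abelian $K$-variety $G$ has a N\'eron $lft$-model $\cG$ over $R$ \cite[10.2.2]{BLR}. The Lie algebra of this model grows when we pass to an extension of $K$ over which the reduction is semi-abelian. The normalized index is the \emph{base change conductor} $c(G)$ of \cite{Chai,CY}; see Section \ref{ss-cond}. The following statement was proposed in \cite[\S8.1]{Chai}.

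\begin{conjecture}[Chai]
Suppose that $k$ is perfect. If
$$0\to T\to G\to A\to 0$$
is exact, where $T$ is a torus and $A$ is an abelian variety over $K$, then $c(G)=c(T)+c(A)$.
\end{conjecture}

Chai settled the cases where $k$ is finite or $K$ has characteristic zero, and Halle and Nicaise the tamely ramified case \cite[4.23]{HN}. Cluckers, Loeser and Nicaise \cite{CLN} translated the conjecture into a Fubini property for dimensions of motivic integrals, which they established in characteristic zero. After Overkamp had treated Jacobians \cite{Ov}, Overkamp and Suzuki \cite{OS} proved the conjecture in full, allowing $A$ to be semi-abelian. They also showed that the formula can fail when $k$ is imperfect. It remained to find out when it is valid over a general residue field, and what holds in its place.

\medskip
We answer these questions for every $R$ and every torus $T$. Let $\breve K$ be the completion of the maximal unramified extension of $K$. We prove the following dichotomy (Theorems \ref{thm-finite} and \ref{thm-infinite}).
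\begin{itemize}
\item If $H^1(\breve K,T)$ is finite, then every extension $G$ of a semi-abelian variety $A$ by $T$ satisfies
$$c(G)\le c(T)+c(A).$$
Equality holds if and only if $k$ is perfect or the morphism of N\'eron $lft$-models $\cG\to\cA$ is smooth.
\item If $H^1(\breve K,T)$ is infinite, then $c(G)-c(T)-c(A)$ takes arbitrarily large values, already for abelian varieties $A$.
\end{itemize}
For perfect $k$, the group $H^1(\breve K,T)$ vanishes, so the first statement contains the additivity theorems of \cite{CLN} and \cite{OS}. For imperfect $k$, we deduce a necessary and sufficient condition (Theorem \ref{thm-crit}). Embed $T$ in an induced torus $P$, with quotient $Q$. Then Chai's formula holds for all extensions by $T$ if and only if the single map $\Lie\cP\to\Lie\cQ$ is surjective. The same condition governs the Fubini property (Remark \ref{rem-fubini}). In Section \ref{ss-ex} we express it in terms of the cocharacter module in several cases, including all weakly ramified tori.

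\medskip
The first statement rests on an exact formula for $c(G)-c(T)-c(A)$, obtained by successive dilatations (Proposition \ref{prop-formula}). This follows the method of Liu, Lorenzini and Raynaud \cite[\S2]{LLR}, whose application to Chai's conjecture is due to \cite{Ov,OS}. There, lengths of Lie algebras are compared with dimensions of groups of points. Over an imperfect field these dimensions are not invariant under maps that are bijective on points, and we replace them by density in Weil restrictions. The second statement needs a new lifting result (Proposition \ref{prop-lift}): every torus receives a morphism from another torus that is as large as we like on points, although its differential is zero on the special fiber.

\section{Preliminaries}

\subsection{Notation}
We write $\varpi$ for a uniformizer of $R$, and $p$ for the characteristic of $k$. The completed strict henselization of $R$ is $\breve R$; its fraction field is $\breve K$ and its residue field is $k^s$. The completed strict henselization of $R[t]_{(\varpi)}$ is $R_t$, with fraction field $K_t$. If $M$ is a finite \'etale $K$-algebra, then $R_M$ is the normalization of $R$ in $M$. A torus is \emph{induced} if it has the form $\Res_{M/K}\Gm$. The cocharacter module of a torus $T$ is $X_*(T)$.

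N\'eron $lft$-models are denoted by calligraphic letters and their Lie algebras by gothic letters. Thus $\cG_L$ is the N\'eron $lft$-model of $G\times_KL$, its identity component is $\cG_L^o$, and $\fg_L=\Lie\cG_L$. All group schemes are commutative.

\subsection{N\'eron models and dilatations}\label{ss-neron}
We use the following facts from \cite[\S\S3.2, 7.1, 7.2, 7.4, 10.1]{BLR}.

The formation of $\cG$ commutes with extensions of discrete valuation rings that preserve the uniformizer and have separable residue extension, such as $R\to\breve R$ and $R\to R_t$. A semi-abelian $R$-scheme is the identity component of the N\'eron $lft$-model of its generic fiber.

Let $\mathcal X$ be a flat $R$-group scheme of finite type and $H$ a closed subgroup of $\mathcal X_k$. The \emph{dilatation} of $H$ in $\mathcal X$ is a flat $R$-group scheme $\mathcal X'$ with the same generic fiber. For flat $R$-schemes $Z$, the set $\mathcal X'(Z)$ consists of the morphisms $Z\to\mathcal X$ that send $Z_k$ into $H$. If $\mathcal X$ and $H$ are smooth, then so is $\mathcal X'$, and $\Lie\mathcal X'$ is the inverse image of $\Lie H$ in $\Lie\mathcal X$.

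Suppose that $R=\breve R$. Let $L/K$ be a finite Galois extension over which $G$ has semi-abelian reduction and split toric part. Let $\cG^1$ be the open subgroup of $\cG$ defined by the kernel of the map of component groups $\Phi_G\to\Phi_{G_L}$. It is the group smoothening of the schematic closure of $G$ in $\Res_{R_L/R}\cG_L^o$. That is, it arises from this closure by finitely many dilatations, each centered in the Zariski closure of the reductions of the $R$-points. In particular, $\cG^1$ is of finite type. The group $\Phi_{G_L}$ is finitely generated, being an extension of a finite group by a quotient of the cocharacter lattice of the toric part. Hence $\Phi_G=G(K)/\cG^o(R)$ is finitely generated. If $G$ is a torus, then $\cG^1(R)$ is the group of points on which all characters take unit values.

\subsection{The base change conductor}\label{ss-cond}
Choose a finite separable extension $L/K$, of ramification index $e$, over which $G$ has semi-abelian reduction. The base change conductor is
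$$c(G)=\frac1e\length_{R_L}\bigl(\fg_L/(\fg\otimes_RR_L)\bigr).$$
It is independent of $L$, and it does not change if we replace $R$ by $\breve R$.

By a \emph{toric extension} we mean an exact sequence of semi-abelian $K$-varieties
$$E:\quad 0\to T\to G\xrightarrow{\ f\ }A\to0$$
in which $T$ is a torus. Its \emph{defect} is
$$\gamma(E)=c(G)-c(T)-c(A).$$
The morphism $\cG\to\cA$ is smooth if and only if $\fg\to\fa$ is surjective.

\begin{lem}\label{lem-smooth}
If $\cG\to\cA$ is smooth, then $0\to\ft\to\fg\to\fa\to0$ is exact. This is the case if $T$ is split.
\end{lem}
\begin{proof}
The kernel of $\cG\to\cA$ is a smooth model of $T$. It receives $\cT^o$ and maps to $\cT$, so its Lie algebra is $\ft$. If $T$ is split, then the generic point of $A$ lifts to $G$ by Hilbert 90. By the N\'eron property, this lift extends to a section of $\cG\to\cA$ over an open subscheme that meets $\cA_k$. So the differential is surjective at one point of $\cG_k$, and hence everywhere by translation.
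\end{proof}

The first part of the next proposition is \cite[4.1.1]{CLN} when $k$ is perfect.

\begin{prop}\label{prop-det}
Inside $\det\Lie G=\det\Lie T\otimes\det\Lie A$ we have
$$\det\fg=\varpi^{\gamma(E)}\,\det\ft\otimes\det\fa .$$
Moreover, $\gamma(E)\ge\length(\fa/f(\fg))-c(T)$. In particular, $c(G)\ge c(A)$.
\end{prop}
\begin{proof}
Choose $L$ such that $T_L$ is split and $G_L$ and $A_L$ have semi-abelian reduction. Lemma \ref{lem-smooth} gives $\det\fg_L=\det\ft_L\otimes\det\fa_L$, and the first equality follows from the definition of $c$. Put $\ft'=\fg\cap\Lie T$. The exact sequence $0\to\ft'\to\fg\to f(\fg)\to0$ now yields
$$\gamma(E)=\length(\fa/f(\fg))-\length(\ft'/\ft).$$
Since $\ft'\otimes R_L\subset\fg_L\cap\Lie T_L=\ft_L$, the last length is at most $c(T)$.
\end{proof}

\section{Rational points over imperfect fields}

In this section $k$ is separably closed, and all groups are of finite type over $k$.

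\subsection{Weil restrictions}
For a group $N$, let $N^\natural$ be the reduced Zariski closure of $N(k)$. It is a smooth subgroup, and every morphism from a smooth $k$-scheme to $N$ factors through it \cite[C.4.1]{CGP}.

Call a subfield $k_0$ of $k$ \emph{cofinite} if $k/k_0$ is finite and purely inseparable. Given such a subfield, we put
$$W=\Res_{k/k_0},\qquad \Lambda=k\otimes_{k_0}\bar k.$$
The ring $\Lambda$ is local artinian with residue field $\bar k$, and $(WY)(\bar k)=Y(\Lambda)$. If $Y$ is smooth and connected, then so is $WY$, of dimension $[k:k_0]\dim Y$ \cite[\S A.5]{CGP}. A subset of $Y(k)=(WY)(k_0)$ is \emph{$k_0$-dense} if it is Zariski dense in $WY$. The group $Y(k)$ is $k_0$-dense. Since $WY$ is irreducible, a subgroup of finite index in a $k_0$-dense subgroup is again $k_0$-dense.

For the rest of this section, $u:X\to Y$ is a morphism of smooth groups with $Y$ connected. Note that $Wu$ is surjective if and only if $u(X(k))$ is $k_0$-dense.

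\subsection{The cokernel on rational points}

\begin{lem}\label{lem-p}
Assume that $k$ is imperfect and that one of the following holds:
\begin{enumerate}
\item $u$ is an isogeny that is not \'etale;
\item $u$ is not smooth, and it is defined over a subfield $k_1$ with $k_1k^p\ne k$.
\end{enumerate}
Then $Wu$ is not surjective for some cofinite subfield $k_0$. In particular, $u(X(k))\neq Y(k)$.
\end{lem}
\begin{proof}
By omitting one element of a $p$-basis, we find a cofinite $k_0$ with $[k:k_0]=p$. In case (2) we use a $p$-basis over $k_1k^p$, so that $k_1\subset k_0$. Then $\Lambda=\bar k[\epsilon]/(\epsilon^p)$.

(1) Let $N=\ker u$. The ideal $(\epsilon^{p-1})$ has square zero, so $N(\Lambda)$ contains the infinite group $\Lie N\otimes_k\bar k$. Thus $\ker Wu$ has positive dimension, whereas $\dim WX=\dim WY$.

(2) Write $u=u'\times_{k_0}k$. On $\bar k$-points, $Wu$ is the map induced by $u'\times_{k_0}\bar k$ on points with values in $\bar k[\epsilon]/(\epsilon^p)$. Suppose that it is surjective. Since $Y$ is smooth, it is then also surjective on points with values in $\bar k[\epsilon]/(\epsilon^2)$. Hence $\Lie u$ is surjective, a contradiction.
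\end{proof}

The next proof uses the tower that defines Kato's relative perfection; see \cite[\S2]{BS}.

\begin{prop}\label{prop-coker}
If $u(X(k))\ne Y(k)$, then $Wu$ is not surjective for some cofinite subfield $k_0$. In particular, $Y(k)/u(X(k))$ is either trivial or infinite.
\end{prop}
\begin{proof}
If $k$ is perfect, take $k_0=k$. Suppose that $[k:k^p]$ is infinite. The morphism $u$ is not smooth, since otherwise it would be surjective on $k$-points. It is defined over a finitely generated field, so Lemma \ref{lem-p}(2) applies.

Now let $[k:k^p]$ be finite. We assume that $u(X(k))$ is $k^{p^n}$-dense for every $n$, and we show that it equals $Y(k)$. Put $Y_0=Y$, and let $Y_{n+1}$ be the Weil restriction of $Y_n$ along the absolute Frobenius of $k$. Under the isomorphism $k\cong k^{p^n}$, the group $Y_n$ corresponds to $\Res_{k/k^{p^n}}Y$. Composing the relative Frobenius with the adjunction map, we get
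$$\rho:Y_{n+1}\to Y_{n+1}^{(p)}\to Y_n.$$
This morphism is bijective on $k$-points, and $\Lie\rho=0$.

Put $Z_n=(Y_n\times_YX)^\natural$. By our assumption, $Z_n\to Y_n$ is surjective, hence faithfully flat. Let $N_n\subset\ker u$ be its kernel. Since $Z_{n+1}$ is smooth, it is a closed subgroup of $Y_{n+1}\times_{Y_n}Z_n$, and so $N_{n+1}\subset N_n$. By noetherianity, $N_{n+1}=N_n$ for some $n$. For this $n$ we have $Z_{n+1}=Y_{n+1}\times_{Y_n}Z_n$, and $\Lie\rho=0$ gives
$$\Lie Z_{n+1}=\Lie Y_{n+1}\oplus\Lie N_n.$$
As $Z_{n+1}$ is smooth of dimension $\dim Y_{n+1}+\dim N_n$, the group $N_n$ is smooth. Therefore $Z_n(k)\to Y_n(k)=Y(k)$ is surjective, as required.
\end{proof}

\subsection{Morphisms with vanishing differential}

\begin{lem}\label{lem-transfer}
Let $p>0$, and let $k_0$ be a cofinite subfield that contains $k^{p^n}$. Let $h:Y'\to Y$ be a composition of $n$ morphisms of smooth connected groups, each with zero differential, and assume that $Wh$ is surjective. Let $u':X'\to Y'$ be a morphism of smooth groups such that $hu'$ factors through $u$. Then
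$$\dim\coker u'\ge\dim\coker Wu.$$
\end{lem}
\begin{proof}
A morphism of smooth groups with zero differential factors through the relative Frobenius \cite[II, \S7]{DG}. Hence $h$ kills the kernel of the $n$-th relative Frobenius of $Y'$.

Let $r:(WY')_{\bar k}\to Y'_{\bar k}$ be the surjection induced by $\Lambda\to\bar k$. Every $x$ in the maximal ideal of $\Lambda$ satisfies $x^{p^n}=0$. So the points of $Y'(\Lambda)$ killed by $r$ lie in the $n$-th Frobenius kernel, and they are killed by $h$. The surjection $Y'(\Lambda)\to(\coker Wu)(\bar k)$ induced by $h$ kills these points, and it also kills $u'(X'(\Lambda))$. Since $X'$ is smooth, these two subgroups generate $r^{-1}(u'(X'(\bar k)))$. This is a closed subgroup of codimension $\dim\coker u'$.
\end{proof}

\section{Chai's conjecture and congruence subgroups}

\subsection{A formula for the defect}\label{ss-formula}
In this subsection $R=\breve R$. For a toric extension over a general $K$, the objects defined below are those of its base change to $\breve K$.

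For a semi-abelian variety $A$, put $\cA_0=\cA^o$, and let $\cA_{i+1}$ be the dilatation of the origin in $\cA_i$. Then $\cA_i(R)$ is the kernel of $\cA^o(R)\to\cA^o(R/\varpi^i)$, and $\Lie\cA_i=\varpi^i\fa$. For $i\ge1$, the special fiber of $\cA_i$ is the vector group $\varpi^i\fa/\varpi^{i+1}\fa$.

Given a toric extension $E$, we define smooth models $\cH_i$ of $G$ with morphisms $\cH_i\to\cA_i$, starting from $\cH_0=\cG^o$. Let
$$u_i:(\cH_i)_k\to(\cA_i)_k$$
be the morphism on special fibers, and $N_i$ its kernel. We let $\cH_{i+1}$ be the dilatation of $N_i^\natural$ in $\cH_i$; it maps to $\cA_{i+1}$. If $B$ is a flat $R$-algebra and $B/\varpi B$ is smooth over $k$, then induction on $i$ gives
\begin{equation}\label{eq-H}
\cH_i(B)=\{x\in\cG^o(B):\ f(x)\in\cA_i(B)\}.
\end{equation}
In particular, $\cT^o$ maps to every $\cH_i$.

\begin{prop}\label{prop-formula}
The morphism $u_m$ is smooth for all large $m$. Whenever $u_m$ is smooth,
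$$\gamma(E)=\sum_{i=0}^{m-1}\bigl(\dim N_i^\natural-\dim T\bigr).$$
\end{prop}
\begin{proof}
Choose local coordinates $x$ and $y$ along the unit sections of $\cG$ and $\cA$. Then $f$ is given by power series over $R$ of the form $y=Jx+(\text{higher terms})$. As $J$ is surjective over $K$, there are an integer $s\geq0$ and a matrix $J'$ over $R$ with $JJ'=\varpi^s$. Let $m>2s$, and let $B$ be the $\varpi$-adic completion of $R[z_1,\dots,z_{\dim A}]$. The point $x=\varpi^{m-s}J'z$ of $\cG^o(B)$ has image
$$y\equiv\varpi^mz\pmod{\varpi^{m+1}}.$$
By \eqref{eq-H}, this point lies in $\cH_m(B)$. Its reduction is a section of $u_m$, so $u_m$ is smooth.

If $u_m$ is smooth, then so is $\cH_m\to\cA_m$. The kernel receives $\cT^o$ and maps to $\cT$, so its Lie algebra is $\ft$. Therefore
$$\det\Lie\cH_m=\varpi^{m\dim A}\det\ft\otimes\det\fa.$$
On the other hand, $\Lie\cH_{i+1}$ has colength $\dim G-\dim N_i^\natural$ in $\Lie\cH_i$. The formula now follows from Proposition \ref{prop-det}.
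\end{proof}

Let $\Delta^i=\Delta^i(E)$ be the image of $\cA_i(R)$ in $\cA^o(R)/f(\cG^o(R))$.

\begin{lem}\label{lem-delta}
\begin{enumerate}
\item The quotient $\Delta^i/\Delta^{i+1}$ is the cokernel of $u_i$ on $k$-points, and $\Delta^i=0$ for large $i$.
\item We have $\Delta^i=0$ if and only if $\cA_i(R)$ has finite image in $H^1(K,T)$.
\item We have $\Delta^0=0$ if and only if $A(K)/f(G(K))$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-H}, $\Delta^i=\cA_i(R)/f(\cH_i(R))$. Statement (1) follows from Hensel's lemma and the smoothness of $u_i$ for large $i$.

Component groups are finitely generated, so the map
$$\Delta^0\to A(K)/f(G(K))\subset H^1(K,T)$$
has finitely generated kernel, and its image has finitely generated cokernel in $A(K)/f(G(K))$. This cokernel is finite because $H^1(K,T)$ is torsion. Thus (3) follows from (2).

If $\cA_i(R)$ has finite image in $H^1(K,T)$, then $\Delta^i$ is finitely generated. It is also divisible by every prime $\ell\ne p$, since $\cA_i(R)$ is. Hence it is finite, and it vanishes by (1) and Proposition \ref{prop-coker}. The converse is clear.
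\end{proof}

\subsection{From tori to abelian varieties}
The following lemma lets us construct examples with tori only. It is a variant of the comparison of N\'eron models under rigid uniformization \cite[2.3]{BX}.

\begin{lem}\label{lem-ab}
Let $0\to T\to G'\to S\to0$ be an exact sequence of $K$-tori. There is an exact sequence $0\to T\to G\to A\to0$ over $K$ with the same defect, in which $A$ is an abelian variety and $\dim A=\dim S$.
\end{lem}
\begin{proof}
We begin with a general observation. Suppose that $R=\breve R$, that $L/K$ is finite Galois with group $\Gamma$, and that the special fiber of $\cG_L^o$ is a torus with cocharacter module $Y$. We claim that $c(G)$ depends only on $L$ and the $\Gamma$-module $Y$.

By rigidity of tori \cite[IX.3.6, X.2.3]{SGA3}, the $\varpi$-adic completion of $\cG_L^o$ is the formal torus $Y\otimes\widehat{\mathbb G}_m$, with its natural semi-linear $\Gamma$-action. Let $\mathfrak Z$ be a smooth formal $R$-scheme. The reductions of its $R$-points are schematically dense in $\mathfrak Z_k$. So a $\Gamma$-invariant $\mathfrak Z$-point of the completion of $\Res_{R_L/R}\cG_L^o$ factors through the closure of $G$, and then through each dilatation in Section \ref{ss-neron}. Hence the completion of $\cG^1$ represents the functor
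$$\mathfrak Z\mapsto(Y\otimes\widehat{\mathbb G}_m)(\mathfrak Z\otimes_RR_L)^\Gamma$$
on smooth formal $R$-schemes. This determines the map $\fg\otimes R_L\to\fg_L$, which proves the claim.

Now let $R$ be arbitrary. Choose $n\ge1$ and $\sigma:S\to G'$ lifting multiplication by $n$ on $S$. Then $G'=(T\times S)/S[n]$, where $S[n]$ is embedded by $s\mapsto(-\sigma(s),s)$. The elliptic curve $C:y^2+xy=x^3+\varpi$ has split multiplicative reduction. Since $R$ is henselian, the finite part of $\cC^o[n]$ is $\mu_{n,R}$. So the abelian variety $B=X_*(S)\otimes C$ contains $X_*(S)\otimes\mu_n=S[n]$. Put
$$G=(T\times B)/S[n],\qquad A=B/S[n].$$
Let $L/\breve K$ be a finite Galois extension that splits $G'$. The quotient of
$$(X_*(T)\otimes\Gm)\times(X_*(S)\otimes\cC^o)$$
by $X_*(S)\otimes\mu_n$ is a semi-abelian $R_L$-scheme, so it is $\cG_L^o$. Its special fiber is a torus with cocharacter module $X_*(G')$. The claim gives $c(G)=c(G')$. In the same way, $c(A)=c(S/S[n])=c(S)$.
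\end{proof}

\subsection{Main results}
In the following statements, $k$ is arbitrary.

\begin{theorem}\label{thm-finite}
Let $0\to T\to G\to A\to0$ be a toric extension such that $G(\breve K)\to A(\breve K)$ has finite cokernel. This is automatic if $H^1(\breve K,T)$ is finite. Then
$$c(A)\le c(G)\le c(T)+c(A).$$
The second inequality is an equality if and only if $k$ is perfect or $\cG\to\cA$ is smooth.
\end{theorem}
\begin{proof}
We may assume that $R=\breve R$. The first inequality is in Proposition \ref{prop-det}. By Lemma \ref{lem-delta}, every $u_i$ is surjective on $k$-points. So $u_i$ is surjective, and
$$\dim N_i^\natural\le\dim N_i=\dim T.$$
Proposition \ref{prop-formula} gives $\gamma(E)\le0$. If $k$ is perfect, then $N_i^\natural=(N_i)_{\mathrm{red}}$, so $\gamma(E)=0$. If $\cG\to\cA$ is smooth, the formula with $m=0$ gives $\gamma(E)=0$.

Conversely, let $k$ be imperfect and $\gamma(E)=0$. Then $\dim N_0^\natural=\dim N_0$. Thus $\cG^o_k/N_0^\natural\to\cA^o_k$ is an isogeny, and it is surjective on $k$-points. By Lemma \ref{lem-p}(1) it is \'etale. Hence $u_0$ is smooth, and so is $\cG\to\cA$.
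\end{proof}

\begin{theorem}\label{thm-infinite}
Let $T$ be a $K$-torus such that $H^1(\breve K,T)$ is infinite. For every integer $n$, there is an extension $G$ of an abelian $K$-variety $A$ by $T$ such that
$$c(G)\ge c(T)+c(A)+n.$$
\end{theorem}

The proof occupies Section \ref{sec-lift}. Together, the two theorems determine the range of validity of Chai's formula.

\begin{theorem}\label{thm-crit}
Let $0\to T\to P\to Q\to0$ be an exact sequence of $K$-tori with $P$ induced. If $k$ is perfect, then {\rm(a)} and {\rm(b)} below hold. If $k$ is imperfect, then the following are equivalent:
\begin{enumerate}
\item[(a)] $c(G)=c(T)+c(A)$ for every extension $G$ of an abelian $K$-variety $A$ by $T$;
\item[(b)] the same holds for every semi-abelian $K$-variety $A$;
\item[(c)] $\Lie\cP\to\Lie\cQ$ is surjective;
\item[(d)] $H^1(K_t,T)$ is finite;
\item[(e)] $\cG\to\cA$ is smooth for every toric extension with kernel $T$.
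\end{enumerate}
\end{theorem}
\begin{proof}
If $k$ is perfect, then $H^1(\breve K,T)=0$ \cite[4.3]{Chai} and Theorem \ref{thm-finite} applies. Let $k$ be imperfect. We have (e)$\Rightarrow$(b) by Lemma \ref{lem-smooth} and Proposition \ref{prop-det}, and (b)$\Rightarrow$(a) is trivial.

Assume (a). Then $H^1(\breve K,T)$ is finite by Theorem \ref{thm-infinite}, and $c(P)=c(T)+c(Q)$ by Lemma \ref{lem-ab}. Theorem \ref{thm-finite} yields (c).

Assume (c). Then $\cP^o(R_t)\to\cQ^o(R_t)$ is surjective. Since $H^1(K_t,T)$ is the cokernel of $P(K_t)\to Q(K_t)$, Lemma \ref{lem-delta}(3) over $R_t$ yields (d).

Assume (d), and consider a toric extension with kernel $T$. Let $k'$ be the residue field of $R_t$, a separable closure of $k(t)$. By Lemma \ref{lem-delta} over $R_t$, the map $\cG^o(k')\to\cA^o(k')$ is surjective. We have $k\,(k')^p\ne k'$, because $d/dt$ kills the left-hand side. So $\cG^o_k\to\cA^o_k$ is smooth by Lemma \ref{lem-p}(2), and (e) follows.
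\end{proof}

\begin{remark}\label{rem-fubini}
Suppose that $\cT$, $\cG$ and $\cA$ are of finite type. Let $\omega_T$, $\omega_G$ and $\omega_A$ generate their modules of invariant volume forms. For perfect $k$ one has
$$\int_G|\varpi^n\omega_G|=\mathbb L^{-n-\dim G}[\cG_k],$$
a class of virtual dimension $-n$ \cite[\S3.3]{CLN}. For imperfect $k$, take this formula as the definition. Proposition \ref{prop-det} then gives
$$\dim\int_G|\omega_T\otimes\omega_A|-\dim\int_T|\omega_T|-\dim\int_A|\omega_A|=-\gamma(E).$$
The Fubini property of \cite{CLN} is the vanishing of the left-hand side. If $\cT$ is of finite type and $A$ is abelian, then $\cG$ is of finite type. So Theorem \ref{thm-crit} determines the tori with $\cT$ of finite type for which this property holds for all abelian $A$.
\end{remark}

\subsection{Explicit criteria and examples}\label{ss-ex}
Let $k$ be imperfect. Let $L$ be the splitting field of $T$ over $\breve K$, let $\Gamma=\mathrm{Gal}(L/\breve K)$, and put $X=X_*(T)$. We call $L/\breve K$ \emph{weakly ramified} if its residue extension is trivial and its second ramification group is trivial. For tame tori, the vanishing of cohomology behind (1) below is known from \cite[Ch.~4]{Br}.

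\begin{cor}\label{cor-lattice}
\begin{enumerate}
\item The conditions of Theorem \ref{thm-crit} hold if $X\otimes\ZZ_p$ is a permutation module for a Sylow $p$-subgroup of $\Gamma$.
\item They fail if $p$ divides the order of $H^1(\Gamma,X)$.
\item If $L/\breve K$ is weakly ramified, they hold if and only if $p$ does not divide the order of $H^1(\Gamma,X)$.
\end{enumerate}
\end{cor}
\begin{proof}
By condition (d), we may assume that $R=\breve R$ and $P=\Res_{L/K}T_L$. The algebra $L_t=L\otimes_KK_t$ is a field, and $H^1(K_t,T)=H^1(\Gamma,X\otimes L_t^\times)$.

(1) Restriction to the Sylow subgroup and Hilbert 90 show that $H^1(K_t,T)$ has exponent prime to $p$. The group $\cQ^o(R_t)$ is divisible by this exponent, so its image in $H^1(K_t,T)$ is trivial. Condition (d) follows from Lemma \ref{lem-delta}.

(2) The group scheme $\cQ^o$ is smooth and affine, so cocharacters of its special fiber lift uniquely to $R$ \cite[IX.3.6, IX.7.1]{SGA3}. Thus the maximal torus of $\cQ^o_k$ has cocharacter lattice $X_*(Q)^\Gamma$, and likewise for $P$. Over $\bar k$, both special fibers are products of a torus and a unipotent group. Hence (c) implies that $X_*(P)^\Gamma\to X_*(Q)^\Gamma$ is surjective modulo $p$. The cokernel of this map is $H^1(\Gamma,X)$.

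(3) Assume that $H^1(\Gamma,X)$ has order prime to $p$; we verify (d). Let $\fm$ be the maximal ideal of the valuation ring of $L_t$, and $k'$ its residue field. In a weakly ramified extension with perfect residue field, the maximal ideal is free over the group ring \cite[1.1]{Ko}. We apply this after an extension of $R_t$ that preserves the uniformizer and has algebraically closed residue field. It follows that $V=\fm/\varpi\fm$ is a projective $k'[\Gamma]$-module.

Filter $L_t^\times$ by the subgroups $1+\varpi\fm\subset1+\fm$ and the units. It suffices to show that $H^1(\Gamma,X\otimes M)$ is finite for each of the four graded pieces $M$.

For $M=\ZZ$ this is clear. For $M=k'^\times$, the group is an extension of the finite group $\mathrm{Tor}(H^2(\Gamma,X),k'^\times)$ by $H^1(\Gamma,X)\otimes k'^\times=0$. The module $M=1+\varpi\fm$ has a complete filtration with quotients $V$, so the group vanishes. Finally, $M=(1+\fm)/(1+\varpi\fm)$ is the group of $k'$-points of a smooth $k'$-group $U$ with Lie algebra $V$. The coboundary morphism from $X\otimes U$ to the group scheme of $1$-cocycles is surjective on Lie algebras, because $H^1(\Gamma,X\otimes V)=0$. So it is smooth, and its cokernel on $k'$-points is finite.
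\end{proof}

\begin{example}
The norm one torus of a finite Galois extension of $K$ satisfies Chai's formula for all $A$ if and only if the extension is tame. Indeed, $H^1(\Gamma,X)=\ZZ/|\Gamma|$ for this torus.

Condition (1) is not necessary. Let $L/\breve K$ be weakly ramified with $\Gamma=(\ZZ/p)^2$, and let $X$ be the kernel of a surjection from $\ZZ[\Gamma]^2$ onto the augmentation ideal. Then $H^1(\Gamma,X)=0$, so (3) applies. But $H^2(\Gamma,X)=\ZZ/p^2$, whereas $H^2$ of a permutation module is killed by $p$.
\end{example}

\begin{example}
Over every imperfect $k$, the defect is also unbounded below. Let $q>1$ be a power of $p$, and choose $\tau\in R$ whose residue $\bar\tau$ is not a $p$-th power. Let $M=K(\alpha)\times K(\beta)$, where
$$\alpha^q+\varpi\alpha=\tau,\qquad \beta^p+\varpi\beta=\varpi.$$
Let $f:G=\Res_{M/K}\Gm\to\Gm$ be the norm. Its kernel $T$ is a torus of dimension $q+p-1$. We compute the defect over $\breve R$.

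The norm of $1-y\beta$ is $1+\varpi y^{p-1}(1-y)$. The polynomial $y^{p-1}(1-y)$ has non-zero derivative, so \eqref{eq-H} shows that $u_1$ is smooth. On $k$-points, $u_0$ sends $(x,w)\in k(\bar\tau^{1/q})^\times\times(k[\beta]/\beta^p)^\times$ to $x^qw(0)^p$. This equals $1$ exactly when $x\in k(\bar\tau^{p/q})$ and $w(0)=x^{-q/p}$. Hence $\dim N_0^\natural=q/p+p-1$, and
$$\gamma(E)=q/p-q.$$
By Lemma \ref{lem-ab}, the same value occurs with $A$ an elliptic curve. If $q=p=[k:k^p]$, then $f$ is surjective on $\breve K$-points. So the upper bound in Theorem \ref{thm-finite} can be strict even when $H^1(\breve K,T)=0$.
\end{example}

\section{A lifting result for points of tori}\label{sec-lift}

Throughout this section $k$ is imperfect. We first construct \'etale algebras with small trace and large norm group. We then transfer these properties to arbitrary tori.

\subsection{Norm groups}
Let $L$ be a complete discretely valued field with valuation ring $R_L$ and maximal ideal $\fm$. Assume that its residue field $l$ is separably closed of characteristic $p$.

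\begin{lem}\label{lem-norm}
Let $B\subset R_L$ be a noetherian local subring, dominated by $R_L$, that contains a uniformizer $\pi$ of $L$. Assume that its residue field $\kappa$ is separably closed, finite over $\kappa^p$, and not contained in $l^p$. Then for every $s\ge1$ there is a finite \'etale $L$-algebra $M$ with
$$\Tr_{M/L}(R_M)\subset\fm^s\qquad\text{and}\qquad B^\times\subset N_{M/L}(R_M^\times).$$
\end{lem}
\begin{proof}
Fix a power $q>1$ of $p$ whose image in $R_L$ lies in $\fm^s$. Call $b\in B$ \emph{admissible} if it is a uniformizer of $L$ or its residue is not in $l^p$. For such $b$ and for $m\ge s$, the polynomial $Z^q+\pi^mZ-b$ is Eisenstein or irreducible modulo $\fm$, and it is separable. So a root $\alpha$ generates a separable extension $M_{b,m}$ of degree $q$ with valuation ring $R_L[\alpha]$. Computing in $(R_L/\fm^m)[Z]/(Z^q-b)$, we find
$$\Tr(R_L[\alpha])\subset\fm^s,\qquad N(1-y\alpha)\equiv1-by^q\pmod{\fm^m}\quad(y\in R_L).$$

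Since $M_{\pi,s}/L$ is separable, its unit norms contain $1+\fm^m$ for some $m\ge s$. Fix this $m$. For a finite set $\Sigma$ of admissible elements, put
$$M=M_{\pi,s}\times\prod_{b\in\Sigma}M_{b,m}.$$
Then $\Tr(R_M)\subset\fm^s$. The group $N(R_M^\times)$ contains $1+\fm^m$. It therefore also contains the subgroup $H$ of $B^\times$ generated by the units $1-by^q$ with $b\in\Sigma$ and $y\in B$. Put $\fb_j=B\cap\fm^j$. It suffices to choose $\Sigma$ such that $H$ surjects onto $\kappa^\times$, and $H\cap(1+\fb_j)$ surjects onto $(1+\fb_j)/(1+\fb_{j+1})$ for $1\le j<m$.

Every element of $\kappa\cap l^p$ is a difference of two elements of $\kappa\setminus l^p$. So $\kappa$ has a basis $\bar b_1,\dots,\bar b_r$ over $\kappa^q$ outside $l^p$. We put lifts of these elements in $\Sigma$. The rational map
$$\mathbb A^r_{\kappa^q}\dashrightarrow\Res_{\kappa/\kappa^q}\Gm,\qquad(z_i)\mapsto\prod_i(1-\bar b_iz_i),$$
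is \'etale at the origin. As $\kappa^q$ is separably closed, its values on rational points include all rational points of a dense open subset. Every element of $\kappa^\times$ is a product of two such points. Thus $H$ surjects onto $\kappa^\times$.

Let $1\le j<m$. Since $B$ is noetherian, $\fb_j/\fb_{j+1}$ has finite dimension over $\kappa$, and hence over $\kappa^q$. Choose elements $a\in\fb_j$ that lift a basis over $\kappa^q$. If $j=1$, each $a$ is a uniformizer, and we put it in $\Sigma$. If $j\ge2$, we put $\pi$ and each $\pi+a$ in $\Sigma$, and we note that
$$\frac{1-(\pi+a)y^q}{1-\pi y^q}\equiv1-ay^q\pmod{\fb_{j+1}}.$$
In both cases we obtain all of $(1+\fb_j)/(1+\fb_{j+1})$.
\end{proof}

\subsection{Contracting morphisms}
We call a morphism of $K$-tori $h:S'\to S$ \emph{contracting} if it maps $\Lie\cS'$ into $\varpi\Lie\cS$. Let $\cS_i$ be the congruence group schemes over $\breve R$ from Section \ref{ss-formula}. A contracting morphism induces zero on their special fibers for $i\geq 1$, so
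\begin{equation}\label{eq-contract}
h(\cS'_i(\breve R))\subset\cS_{i+1}(\breve R)\qquad(i\ge1).
\end{equation}

\begin{prop}\label{prop-lift}
Let $S$ be a $K$-torus, let $i\ge0$, and let $k_0$ be a cofinite subfield of $k^s$. There is a contracting morphism of $K$-tori $h:S'\to S$ such that
$$h(\cS'^o(\breve R))\cap\cS_i(\breve R)$$
has $k_0$-dense image in $\cS_i(k^s)$.
\end{prop}
\begin{proof}
Suppose that $h$ has been found over $\breve K$. It is then defined over a finite unramified Galois extension $K'/K$, because completion does not change the Galois group of a henselian field. Consider
$$\Res_{K'/K}S'\to\Res_{K'/K}S_{K'}\to S,$$
where the second map is the norm. Over $K'$, this is the sum of the Galois conjugates of $h$. Each conjugate is contracting, and one of them is $h$. So the composition has both required properties, and we may assume that $R=\breve R$.

Let $L/K$ be a finite Galois extension that splits $S$, with maximal ideal $\fm$ and residue field $l$. The field $l$ is imperfect. A basis $\chi_1,\dots,\chi_d$ of the character group defines a closed immersion $S\to\Res_{L/K}\Gm^d$. Choose $s\geq1$ such that
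$$\Lie S\cap(\fm^s)^{\oplus d}\subset\varpi\Lie\cS.$$

We first find a $k_0$-dense set of points whose coordinates lie in a small ring. Choose an affine open subscheme $U$ of $\cS_i$ that meets the special fiber, with an \'etale morphism $\epsilon:U\to\mathbb A^d_R$. The $\chi_j$ are units on $U\otimes R_L$. Choose finitely generated subrings $R_0\subset R$ and $R_1\subset R_L$, with $R_0\subset R_1$, as follows:
\begin{itemize}
\item $\epsilon$ comes from an \'etale morphism $U_0\to\mathbb A^d_{R_0}$, and $R_0$ contains lifts of a basis $e_1,\dots,e_r$ of $k$ over $k_0$;
\item the $\chi_j$ come from units on $U_0\otimes_{R_0}R_1$, and $R_1$ contains a uniformizer of $L$ and an element whose residue is not in $l^p$.
\end{itemize}
Let $B_0$ and $B_1$ be the strict henselizations of $R_0$ and $R_1$ at the geometric points given by $k$ and $l$. They come with compatible local morphisms $B_0\to R$ and $B_0\to B_1\to R_L$. The image $B$ of $B_1$ in $R_L$ satisfies the hypotheses of Lemma \ref{lem-norm}, since its residue field is the separable closure of a finitely generated field.

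Let $\Omega\subset\cS_i(R)$ be the image of $U_0(B_0)$. Then $\chi_j(\Omega)\subset B^\times$ for all $j$. Let $\kappa_0\subset k$ be the residue field of $B_0$. By Hensel's lemma, the reduction of $\Omega$ consists of all points of $U(k)$ over $\kappa_0^d$. Now $\kappa_0$ contains $\sum_\nu\overline{\mathbb F}_pe_\nu$, and $\overline{\mathbb F}_p\subset k_0$. So $\kappa_0^d$ is Zariski dense in $W\mathbb A^d_k$. The morphism $W\epsilon_k$ is \'etale. Hence it is open, and its fibers over $k_0$-points consist of $k_0$-points. It follows that the reduction of $\Omega$ is $k_0$-dense in $\cS_i(k)$.

Now take $M$ as in Lemma \ref{lem-norm}. Let $S'$ be the inverse image of $S$ under the norm
$$\Res_{M/K}\Gm^d\to\Res_{L/K}\Gm^d,$$
and let $h:S'\to S$ be the projection. The norm is surjective and its kernel is a torus, so $S'$ is a torus. The lattice $\Lie\cS'$ lies in $R_M^{\oplus d}$, and the differential of the norm is the trace. By the choice of $s$, the morphism $h$ is contracting.

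Every point of $\Omega$ lifts to $S'(K)\cap(R_M^\times)^d$, which is contained in $\cS'^1(R)$. Thus $h(\cS'^1(R))\cap\cS_i(R)$ has $k_0$-dense image in $\cS_i(k)$. Since $\cS'^o(R)$ has finite index in $\cS'^1(R)$, the same holds for $h(\cS'^o(R))\cap\cS_i(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-infinite}}
The field $k$ is imperfect, because $H^1(\breve K,T)\ne0$. Embed $T$ in an induced torus $P$, and consider
$$E_0:\quad0\to T\to P\to Q\to0.$$
The cokernel of $P(\breve K)\to Q(\breve K)$ is $H^1(\breve K,T)$. So $\Delta^0(E_0)\ne0$ by Lemma \ref{lem-delta}. We will pull back $E_0$ along morphisms of $K$-tori. Below, $E$ denotes such a pullback $0\to T\to G\to S\to0$, and
$$d(E)=\dim\coker u_0 .$$
The image of $\Lie u_0$ has codimension at least $d(E)$. Proposition \ref{prop-det} therefore gives
$$\gamma(E)\ge d(E)-c(T).$$
By Lemma \ref{lem-ab}, it is enough to make $d(E)$ arbitrarily large.

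\medskip
\emph{Step 1. If $\Delta^0(E)\ne0$, there is a contracting $h:S'\to S$ with $\Delta^0(h^*E)\ne0$.}

By Lemma \ref{lem-delta}, some $u_i$ is not surjective on $k^s$-points. By Proposition \ref{prop-coker}, its image is not $k_0$-dense for some cofinite $k_0\subset k^s$. Apply Proposition \ref{prop-lift} to $S$, $i$ and $k_0$. We obtain $h$ and a point $x\in\cS'^o(\breve R)$ such that $h(x)$ lies in $\cS_i(\breve R)$ and has non-zero class in $\Delta^i(E)/\Delta^{i+1}(E)$. The class of $x$ in $\Delta^0(h^*E)$ maps to that of $h(x)$, so it is non-zero.

\medskip
\emph{Step 2. There is an $E$ for which $u_0$ is not surjective on $k^s$-points.}

Choose $m\geq1$ with $\Delta^m(E_0)=0$. Applying Step 1 $m$ times, we get a morphism $g:S\to Q$ such that $E=g^*E_0$ satisfies $\Delta^0(E)\ne0$. By \eqref{eq-contract}, $g$ maps $\cS_1(\breve R)$ into $\cQ_m(\breve R)$. So $\cS_1(\breve R)$ has trivial image in $H^1(\breve K,T)$, and $\Delta^1(E)=0$ by Lemma \ref{lem-delta}(2). The cokernel of $u_0$ on $k^s$-points is thus $\Delta^0(E)\neq0$.

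\medskip
\emph{Step 3. For every $E$ and every cofinite $k_0\subset k^s$, there is a pullback $E'$ of $E$ with $d(E')\ge\dim\coker Wu_0$.}

Choose $n$ with $(k^s)^{p^n}\subset k_0$, and apply Proposition \ref{prop-lift} $n$ times with $i=0$. We get a chain of $n$ contracting morphisms, with composition $h:S'\to S$. On the identity components of the special fibers, each of them has zero differential and becomes surjective after applying $W$. Lemma \ref{lem-transfer} shows that $E'=h^*E$ has the required property.

\medskip
We can now conclude. By Step 2 and Proposition \ref{prop-coker}, there are $E$ and $k_0$ such that $Wu_0$ is not surjective. Step 3 then gives an extension with $d\ge1$.

Finally, let $E$ be any pullback of $E_0$, and choose a cofinite $k_0$ with $[k^s:k_0]=p$. The image of $Wu_0$ lies in the Weil restriction of the image of $u_0$, which has codimension $p\,d(E)$. Step 3 gives $E'$ with $d(E')\ge p\,d(E)$. Iterating, we see that $d$ is unbounded. \qed

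\begin{thebibliography}{99}

\bibitem{BS} A. Bertapelle and T. Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BX} S. Bosch and X. Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. \textbf{306} (1996), 459--486.

\bibitem{Br} B. Brahm, \emph{N\'eron-Modelle algebraischer Tori}, thesis, Universit\"at M\"unster.

\bibitem{Chai} C.-L. Chai, \emph{N\'eron models for semiabelian varieties: congruence and change of base field}, Asian J. Math. \textbf{4} (2000), 715--736.

\bibitem{CY} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor} (with an appendix by E. de Shalit), Ann. of Math. \textbf{154} (2001), 347--382.

\bibitem{CLN} R. Cluckers, F. Loeser and J. Nicaise, \emph{Chai's conjecture and Fubini properties of dimensional motivic integration}, Algebra Number Theory \textbf{7} (2013), 893--915.

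\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II} (SGA 3), Lecture Notes in Math. 152, Springer, 1970.

\bibitem{HN} L. H. Halle and J. Nicaise, \emph{Motivic zeta functions of abelian varieties, and the monodromy conjecture}, Adv. Math. \textbf{227} (2011), 610--653.

\bibitem{Ko} B. K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004), 1085--1107.

\bibitem{LLR} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem{Ov} O. Overkamp, \emph{Chai's conjecture for semiabelian Jacobians}, arXiv:2212.05018.

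\bibitem{OS} O. Overkamp and T. Suzuki, \emph{Chai's conjectures on base change conductors}, arXiv:2310.01289.

\end{thebibliography}

\end{document}
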